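\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dP}{\mathbb P}
\newcommand{\dE}{\mathbb E}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\dN}{\mathbb N}
\newcommand{\dR}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Scaling limit of critical branching random walks\\ in spatial random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
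\maketitle

\begin{abstract}
We study branching random walks on $\dZ^d$ in which every site carries its own
random step distribution and its own random offspring distribution. The
offspring distributions have mean one, and their variance has finite
expectation. We show that, in almost every environment, the process conditioned
to be large converges to the Brownian snake on Aldous' continuum random tree.
The result applies to i.i.d.\ offspring distributions combined with simple
random walk, with elliptic random conductances, or with the walk on a
supercritical percolation cluster. The main step is an invariance principle for
critical branching Markov chains on an arbitrary type space, in which the types
need only be ergodic.
\end{abstract}

\section{Introduction}

This paper concerns critical branching random walks in a frozen spatial
environment. A particle at $z\in\dZ^d$ has a random number of children, with a
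law $\mu_z$ of mean one, and each child makes one step according to a law
$\varrho_z$. The pairs $(\varrho_z,\mu_z)$ are random and are sampled once and
for all. The basic example is simple random walk with binary branching on the
open sites of a Bernoulli field, and no branching elsewhere. For this example,
Engl\"ander and Peres~\cite{EP} found the quenched survival probability, and
Chen, Gu and Zhao~\cite{CGZ} recently proved the Yaglom theorem conjectured
in~\cite{EP}. Both results describe the size of a single generation.

We determine the scaling limit of the whole process. For almost every
environment, the family tree conditioned to have at least $n$ vertices converges
to the continuum random tree (CRT), and its embedding in $\dZ^d$ converges
jointly to the Brownian snake, see Theorem~\ref{th:main}. To our knowledge, the
limit of the tree was not known even in the basic example.

The difficulty is that shape and position depend on each other. The family tree
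is not a Bienaym\'e--Galton--Watson tree, and given the tree the steps are not
independent. One can regard the environment seen from a particle as its type,
but this type remembers the whole medium, so the invariance principles for
multitype trees with recurrent or mixing types do not apply. Averaging over the
medium does not restore independence, since different branches visit the same
sites.

Our starting point is the method introduced by Conchon-Kerjan, Kious and
Mailler~\cite{CKM} for trees whose offspring law depends on the generation.
They treat the depth-first walk as a martingale whose bracket averages out, and
compare it with the height by a law of large numbers along a spine. We show
that this method extends to any critical branching chain with ergodic types
that satisfies a rough survival bound, see Theorem~\ref{th:height}.

\subsection{Definition of the model and notation}\label{sec:def}

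An environment is a family $\omega=(\varrho_z,\mu_z)_{z\in\dZ^d}$, where
$\varrho_z$ is a probability measure on $\{e\in\dZ^d:|e|\le1\}$ and $\mu_z$ is a
probability measure on $\dN=\{0,1,\dots\}$ with mean $1$. We write
$\theta_z\omega$ for the environment seen from $z$, and $\bP$ for the law of
$\omega$. Under $P^\omega_z$, the walk $(Z_k)_{k\ge0}$ starts at $z$ and steps
from $y$ to $y+e$ with probability $\varrho_y(e)$. A site is \emph{accessible}
if the walk started at $0$ reaches it with positive probability.

Under the quenched measure $\dP_\omega$, we start with one particle at $0$. A
particle at $z$ has a $\mu_z$-distributed number of children, which are placed
independently at $z+e$, with $e$ of law $\varrho_z$. Different particles
reproduce independently. This defines a plane tree $\cT$, with $|\cT|$ vertices
and height $\hgt(\cT)$. A vertex $u$ has height $|u|$ and position $\Phi(u)$.
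We make three assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The Markov chain $(\theta_{Z_k}\omega)_k$ has an ergodic
invariant probability measure $\nu$ equivalent to $\bP$. For $\bP$-a.e.\
$\omega$, the process $(Z_{\lfloor kt\rfloor}/\sqrt k)_{t\ge0}$ converges in law
under $P_0^\omega$ to a Brownian motion $\beta$ with a deterministic covariance
matrix $\Sigma\ne0$.
\item\label{A2} $\sigma^2:=\int\Var(\mu_0)\,d\nu\in(0,\infty)$.
\item\label{A3} There are $p>4$ and $c\in(0,1)$ with the following property. For
every $\alpha\in(0,1)$, $\bP$-a.s., for all large $R$, all accessible $z$ with
$|z|\le R$ and all integers $k\in[R^\alpha,R]$,
\[
E_z^\omega|Z_k-z|^p\le c^{-1}k^{p/2}
\qquad\text{and}\qquad
E_z^\omega\sum_{j<k}\mu_{Z_j}(0)\ge ck .
\]
\end{enumerate}

\subsection{Statement of the main result}

Let $\mathbf e$ be a normalised Brownian excursion. The CRT is the measured real
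tree coded by $\mathbf e$. Given $\mathbf e$, let $\mathbf r$ be the continuous
centred Gaussian process in $\dR^d$ with
$\operatorname{Cov}(\mathbf r_s,\mathbf r_t)=\Sigma\min_{[s,t]}\mathbf e$ for
$s\le t$. This is the tip of the Brownian snake driven by $\mathbf e$,
see~\cite{LG}.

\begin{theorem}\label{th:main}
Assume \ref{A1}--\ref{A3}. Let $\cT_n$ have law
$\dP_\omega(\,\cdot\mid|\cT|\ge n)$, let $N=|\cT_n|$, and let
$u_0,\dots,u_{N-1}$ be its vertices in depth-first order, with $u_N=u_0$. For
$\bP$-a.e.\ $\omega$, as $n\to\infty$,
\[
\bigg(\frac{\sigma}{2\sqrt N}\,|u_{\lfloor Nt\rfloor}|,\
\Big(\frac{\sigma}{2\sqrt N}\Big)^{1/2}\Phi(u_{\lfloor Nt\rfloor})\bigg)_{0\le t\le1}
\overset{(d)}{\longrightarrow}(\mathbf e_t,\mathbf r_t)_{0\le t\le1}
\]
in the uniform topology. In particular, $\cT_n$, with its uniform probability
measure and its graph distance multiplied by $\sigma/(2\sqrt N)$, converges to
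the CRT in the Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

It follows that the rescaled range converges to $\mathbf r([0,1])$, and the
rescaled empirical measure of the positions to the occupation measure of
$\mathbf r$, which is a linear image of the integrated super-Brownian excursion.
The proof also gives the following asymptotics.

\begin{corollary}\label{cor:main}
Assume \ref{A1}--\ref{A3}. There is $c_*=c_*(\sigma,\Sigma)\in(0,\infty)$ such
that, for $\bP$-a.e.\ $\omega$,
\[
\dP_\omega(|\cT|\ge n)\sim\sqrt{\frac{2}{\pi\sigma^2n}},\qquad
\dP_\omega(\hgt(\cT)\ge k)\sim\frac2{\sigma^2k},\qquad
\dP_\omega\Big(\max_{u\in\cT}|\Phi(u)|\ge R\Big)\sim\frac{c_*}{R^2}.
\]
Given $\hgt(\cT)\ge k$, the size of generation $k$ divided by $k$ converges in
law to an exponential variable of mean $\sigma^2/2$.
\end{corollary}

The assumptions hold in the standard models, with no moment beyond the second.

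\begin{proposition}\label{prop:examples}
Let $(\mu_z)$ be i.i.d.\ and independent of $(\varrho_z)$, with
$0<\bE[\Var(\mu_0)]<\infty$. Then \ref{A1}--\ref{A3} hold, with
$\sigma^2=\bE[\Var(\mu_0)]$, when $(\varrho_z)$ defines either
\begin{enumerate}[label=(\alph*)]
\item the walk among stationary ergodic nearest-neighbour conductances bounded
away from $0$ and $\infty$, in any dimension (this includes simple random walk);
or
\item simple random walk on the infinite cluster of supercritical bond
percolation on $\dZ^d$, $d\ge2$, conditioned to contain $0$.
\end{enumerate}
\end{proposition}

\subsection{Ergodic environments with large holes}

The second inequality in \ref{A3} says that regions without branching are not
too large. It is automatic when $\mu_z(0)$ is bounded below. It cannot simply be
dropped, as the next example shows.

\begin{proposition}\label{prop:holes}
There is a stationary ergodic environment on $\dZ$, with simple random walk
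steps and at most two children per particle, that satisfies \ref{A1} and
\ref{A2}, and for which $\limsup_k k\,\dP_\omega(\hgt(\cT)\ge k)=\infty$ almost
surely.
\end{proposition}

\begin{proof}
Let $\mu_z=(\delta_0+\delta_2)/2$ on the points of a stationary renewal process,
and $\mu_z=\delta_1$ elsewhere. Choose the gaps so that
$\bP(L\ge t)\sim1/(t\log t\,(\log\log t)^2)$. They have finite mean, and
\ref{A1} and \ref{A2} hold with $\nu=\bP$. We have
$\sum_j\bP(L\ge j/\log\log j)=\infty$. By the Borel--Cantelli lemma and the law
of large numbers, there are a.s.\ infinitely many gaps whose (integer) midpoint
$R>0$ and length $L$ satisfy $L\ge c'R/\log\log R$, for a constant $c'>0$.

Fix such a gap and an integer $K$. Let $N$ count the particles at $R$ whose
strict ancestors all lie in $(-R,R)$. Then $\dE_\omega N=1/2$. The walk leaves
$(-R,R)$ in mean time $R^2$, so sorting pairs by their last common ancestor gives
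$\dE_\omega N(N-1)\le R^2$. Each of these $N$ particles, independently, starts a
line of descent that stays inside the gap for $KR^2$ steps with probability
$\rho\ge\exp(-C_K(\log\log R)^2)$. The second moment inequality, applied to the
number of those that do, gives for large $R$
\[
\dP_\omega(\hgt(\cT)\ge KR^2)\ge\frac{(\rho/2)^2}{\rho/2+\rho^2R^2}\ge\frac1{8R^2}.
\]
Since $K$ is arbitrary, the claim follows.
\end{proof}

\section{Sketch of proof and discussion}

The convergence of the tree uses little of the lattice, so we prove it for
general branching chains. We introduce these in Section~\ref{sec:explo}, describe
the proof in Section~\ref{sec:steps}, and state the intermediate results in
Section~\ref{sec:aux}. Earlier work and open questions come afterwards.

\subsection{Branching chains and exploration processes}\label{sec:explo}

Let $E$ be a standard Borel space of types. In a \emph{branching chain}, a
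particle of type $y$ is replaced by a random finite list of children, of types
$y_1,\dots,y_\xi$, whose law depends measurably on $y$. Different particles
reproduce independently. We write $\dP_y$ for the law of the plane tree $\cT$
with a root of type $y$, and $x(u)$ for the type of a vertex $u$. Set
\[
Mf(y)=\dE_y\sum_{i\le\xi}f(y_i),\qquad q_k(y)=\dP_y(\hgt(\cT)\ge k).
\]
Suppose that $h:E\to(0,\infty)$ is measurable and $Mh=h$. The \emph{mass} of a
set of vertices is the sum of $h$ over their types. Let $S$ be the mass of the
children of the root, and let $v(y)=\dE_y[(S-h(y))^2]$.

Fix $x\in E$ and consider a forest of independent trees of law $\dP_x$, numbered
$0,1,\dots$. We also denote its law by $\dP_x$. Let $u_0,u_1,\dots$ be its
vertices in depth-first order; we call $m$ the \emph{index} of $u_m$. Put
$x_m=x(u_m)$ and $H_m=|u_m|$, let $S_m$ be the mass of the children of $u_m$, and
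let $\iota_m$ be the number of the tree containing $u_m$. The $\sigma$-field
$\cG_m$ is generated by the lists of children of $u_0,\dots,u_{m-1}$. It
determines $u_m$, $x_m$ and $H_m$. The \emph{weighted {\L}ukasiewicz path}
\[
X_m=\sum_{i<m}(S_i-h(x_i))
\]
is a $(\cG_m)$-martingale with bracket $\sum_{i<m}v(x_i)$.

The \emph{stack} $\mathcal Q_m$ consists of $u_m$ and of the younger siblings of
$u_m$ and of its ancestors. (Roots have no siblings.) The first $\iota_m+1$ roots
and the children of $u_0,\dots,u_{m-1}$ together form the disjoint union of
$\{u_0,\dots,u_{m-1}\}$ and $\mathcal Q_m$. Hence, for any function $g$ on $E$,
\begin{equation}\label{eq:tele}
\sum_{i<m}\Big(\sum_{w\text{ child of }u_i}g(x(w))-g(x_i)\Big)
=\sum_{w\in\mathcal Q_m}g(x(w))-(\iota_m+1)g(x).
\end{equation}
Let $Y_m>0$ be the mass of $\mathcal Q_m$. Taking $g=h$ gives
$X_m=Y_m-(\iota_m+1)h(x)$. So the index $T_j$ of the root of tree $j$, and the
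running minimum $I_m=\min_{i\le m}X_i$, satisfy
\begin{equation}\label{eq:min}
T_j=\min\{m:X_m\le-jh(x)\},\qquad X_{T_j}=-jh(x),\qquad |X_m-I_m-Y_m|\le h(x).
\end{equation}

The lattice model is the branching chain in which a particle at $z$ has type
$\theta_z\omega$, with $h\equiv1$. In this case we let $\cG_m$ also contain the
positions of the children, which changes nothing above.

\subsection{The steps of the proof}\label{sec:steps}

There are four steps. The first, second and fourth follow the scheme
of~\cite{CKM}.

\medskip\noindent\textbf{1. The {\L}ukasiewicz path.}
To apply the martingale invariance principle, we need the average of $v(x_i)$
over $i<n$ to converge. In~\cite{CKM} this is obtained by cutting the forest into
independent blocks, on which the variance depends only on the height. Here the
variances met in a block depend on its whole history. We approximate
$v-\sigma^2$ in $L^1$ by a function $g-Mg$, in the manner of Gordin~\cite{Gor}.
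By \eqref{eq:tele}, the sum of $g-Mg$ along the exploration is a martingale plus
a boundary term of order $\sqrt n$.

\medskip\noindent\textbf{2. The height process.}
A law of large numbers along the spine gives $Y_m\approx\sigma^2H_m/2$ for most
$m$. As observed in~\cite{CKM}, it then suffices to rule out fast \emph{upward}
moves of $H$. For general types we have no survival bound that is uniform in the
type. We use instead a first moment estimate on two consecutive levels of a grid.
It shows that the exploration cannot climb through these levels before it has
exhausted a macroscopic mass of subtrees, and this takes a macroscopic time.

\medskip\noindent\textbf{3. The positions.}
Given the spine, the index of a spine vertex is determined by the subtrees on its
left. By Step~1 and the ergodic theorem, its conditional Laplace transform is
asymptotically deterministic. Thus the displacement along the spine decouples
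from the depth-first order, and this identifies the limit as the Brownian snake.

\medskip\noindent\textbf{4. The conditioned tree.}
We read it off as the first large tree of the forest.

\subsection{Auxiliary results and conditions for branching chains}\label{sec:aux}

We use the following conditions. The last one depends on the initial type $x$.
\begin{enumerate}[label=(\Roman*)]
\item\label{I} \textbf{Criticality.} There are a measurable $h:E\to(0,\infty)$ and
a probability measure $\nu$ on $E$ such that $Mh=h$, $\nu M=\nu$ and $\nu(h)=1$.
\item\label{II} \textbf{Ergodicity.} The invariant measure $\nu^*=h\nu$ of the
Markov kernel $\Pi f=M(hf)/h$ is ergodic: a bounded $f$ with $\Pi f=f$ a.e.\ is
a.e.\ constant.
\item\label{III} \textbf{Finite variance.}
$\sigma^2:=\int\nu(dy)\,\dE_y\sum_{i\ne j}h(y_i)h(y_j)\in(0,\infty)$.
\item\label{IV} \textbf{Rough survival bound.} For every $A\ge1$,
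\[
\lim_{C\to\infty}\limsup_{k\to\infty}\frac1k\sum_{j\le Ak}M^j\big[(kq_k-Ch)^+\big](x)=0 .
\]
\end{enumerate}
The function $h$ need not be bounded, bounded below, or in $L^2(\nu)$.
Condition~\ref{IV} involves no sharp constant. By \eqref{eq:erg} below, it holds
for $\nu$-a.e.\ $x$ whenever $\sup_kkq_k\in L^1(\nu)$.

Let $B$ be a standard Brownian motion, and put
$\mathsf H_t=\frac2\sigma(B_t-\inf_{s\le t}B_s)$. Convergence of processes is
locally uniform in $t\ge0$.

\begin{theorem}\label{th:luka}
Assume \ref{I}--\ref{III}. For $\nu$-a.e.\ $x$ satisfying \ref{IV}, under
$\dP_x$, the process $(X_{\lfloor nt\rfloor}/\sqrt n)_{t\ge0}$ converges in law
to $\sigma B$.
\end{theorem}

\begin{theorem}\label{th:height}
Assume \ref{I}--\ref{III}. For $\nu$-a.e.\ $x$ satisfying \ref{IV}, under
$\dP_x$,
\[
\frac1{\sqrt n}\big(X_{\lfloor nt\rfloor},H_{\lfloor nt\rfloor}\big)_{t\ge0}
\overset{(d)}{\longrightarrow}(\sigma B,\mathsf H).
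\]
\end{theorem}

\begin{corollary}\label{cor:general}
For these $x$, the tree $\cT$ conditioned on $|\cT|\ge n$, with its uniform
probability measure and its distance multiplied by $\sigma/(2\sqrt{|\cT|})$,
converges to the CRT in the Gromov--Hausdorff--Prokhorov topology. Moreover,
\[
\dP_x(|\cT|\ge n)\sim h(x)\sqrt{\frac2{\pi\sigma^2n}},\qquad
q_k(x)\sim\frac{2h(x)}{\sigma^2k},
\]
and, given $\hgt(\cT)\ge k$, the mass of generation $k$ divided by $k$ converges
in law to an exponential variable of mean $\sigma^2/2$.
\end{corollary}

We return to the lattice. Write $u[j]$ for the ancestor of $u$ at height
$j\le|u|$. For $m=\lfloor nt\rfloor$, let $W^n_t$ be the path with
$W_t^n(j/\sqrt n)=n^{-1/4}\Phi(u_m[j])$ for $j\le H_m$, interpolated linearly and
constant after $H_m/\sqrt n$. We equip such paths with the supremum norm. Let $W$
be the Brownian snake with lifetime $\mathsf H$. That is, given $\mathsf H$, it
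is a Markov process in which, for $s<t$, the path $W_t$ follows $W_s$ up to
$b=\min_{[s,t]}\mathsf H$ and then continues as an independent copy of $\beta$
run for time $\mathsf H_t-b$.

\begin{theorem}\label{th:snake}
Assume \ref{A1}--\ref{A3}. For $\bP$-a.e.\ $\omega$, the convergence of
Theorem~\ref{th:height} holds with $x=\omega$, jointly with $W^n\to W$.
\end{theorem}

\subsection{Discussion of the existing literature}

Without an environment, the convergence of the tree is due to Aldous~\cite{Ald};
for the convergence of the snake, see Janson and Marckert~\cite{JM} and the
references there. Recent work allows much more general displacements
(Duquesne and Rebei~\cite{DR}), motion in a random tree (Duquesne and
Khanfir~\cite{DK}), and motion among random conductances, where Legrand, Sabot
and Schapira~\cite{LSS} study recurrence. In these papers the indexing tree is a
Bienaym\'e--Galton--Watson tree, which does not feel the positions.

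Site-dependent critical branching was studied numerically by Engl\"ander and
Sieben~\cite{ES}, and then in~\cite{EP,CGZ}. Corollary~\ref{cor:main} gives the
quenched survival estimate and the Yaglom law for all the environments of
Proposition~\ref{prop:examples}. We do not use~\cite{EP,CGZ} in the proofs.

Multitype trees are known to converge to the CRT for finitely many types
(Miermont~\cite{Mie}), for countably many positive recurrent types (de
Raph\'elis~\cite{dR}), for branching diffusions in bounded domains
(Powell~\cite{Pow}), and for branching Markov processes whose mean semigroup has
a Perron--Frobenius asymptotic (Horton and Powell~\cite{HP}). An exploration
martingale weighted by the principal eigenfunction already appears in~\cite{Pow}.
Quenched limits on a supercritical Galton--Watson tree were obtained by
A\"id\'ekon and de Raph\'elis~\cite{AdR} for the range of a biased walk, and by
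Archer and Lions~\cite{AL} for critical percolation. There, disjoint branches see
independent parts of the environment.

The closest method is that of~\cite{CKM}, from which we take the martingale
approach to the depth-first walk, the comparison with the height at most
vertices, and the reduction to upward moves. Their model is the branching chain
whose type is the sequence of future offspring laws. The averaging argument of
Section~\ref{sec:luka}, the two-level estimate of Section~\ref{sec:rise} and the
decoupling of Section~\ref{sec:ident} are what we add.

\subsection{Open questions}

\textbf{The size of the holes.} Assumption \ref{A3} allows holes of radius
$R^{o(1)}$ within distance $R$ of the origin, while the holes in
Proposition~\ref{prop:holes} have radius of order $R/\log\log R$. We do not know
the exact threshold, nor whether it is the same for the tree and for the snake.

\medskip\noindent\textbf{Exact size.} We condition on $|\cT|\ge n$. Conditioning
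on $|\cT|=n$ would require a quenched local limit theorem for $|\cT|$, which our
arguments do not give.

\medskip\noindent\textbf{Non-constant means.} Theorem~\ref{th:height} allows the
mean number of children to depend on the type, provided that $h$ and $\nu$ exist.
We prove the convergence of the positions only for $h\equiv1$.

\subsection{Plan}

Section~\ref{sec:basic} collects preliminary facts, checks \ref{I}--\ref{IV} for
the lattice model, and proves Proposition~\ref{prop:examples}.
Theorems~\ref{th:luka} and~\ref{th:height} are proved in
Sections~\ref{sec:luka} and~\ref{sec:height}. In Section~\ref{sec:final} we prove
Theorem~\ref{th:snake}, and then Theorem~\ref{th:main} and the two corollaries.

\section{Basic properties}\label{sec:basic}

\subsection{Ergodic averages and the spine}

Assume \ref{I}--\ref{III}. The measures $\nu$ and $\nu^*$ have the same null
sets, and $M^kf=h\,\Pi^k(f/h)$. The ergodic theorem for Markov
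operators~\cite{Kre} therefore gives, for $f\in L^1(\nu)$,
\begin{equation}\label{eq:erg}
\frac1K\sum_{k<K}M^kf(x)\longrightarrow h(x)\nu(f)
\qquad\text{for $\nu$-a.e.\ $x$, and in $L^1(\nu)$.}
\end{equation}
We apply this and Birkhoff's theorem to countably many functions only, and we
always take $x$ outside the union of the exceptional sets.

We recall the spine construction, see e.g.~\cite{BK}. Under $\dP^*_y$, the tree
carries an infinite line of descent, with types
$x^*_0=y,x^*_1,\dots$. The list of children of a spine vertex of type $y'$ has
its usual law biased by $S/h(y')$, and the spine continues with a child chosen
proportionally to $h$. The other children start independent ordinary trees. The
spine types form a Markov chain with kernel $\Pi$. If $F(\cT,u)$ is nonnegative
or bounded, and does not depend on the descendants of $u$, then
\begin{equation}\label{eq:m21}
\dE_y\sum_{|u|=k}F(\cT,u)=h(y)\,\dE_y^*\big[F(\cT,u_k^*)/h(x_k^*)\big],
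\end{equation}
where $u_k^*$ is the spine vertex at height $k$. (For signed $F$ we only use this
when $h\equiv1$.)

The successive families along the spine, each with its marked child, form a
Markov chain whose transitions depend only on the type of the marked child. It is
stationary if the root has law $\nu^*$, and ergodic by \ref{II}. Let $\zeta_j^+$
and $\zeta_j^-$ be the masses of the younger and of the older siblings of
$u_j^*$. Each has stationary mean
$\int\nu(dy)\dE_y\sum_{i<j}h(y_i)h(y_j)=\sigma^2/2$. So, for $\nu$-a.e.\ $x$,
\begin{equation}\label{eq:lln}
\frac1k\sum_{j=1}^k\zeta_j^\pm\longrightarrow\frac{\sigma^2}2\qquad\dP_x^*\text{-a.s.}
\end{equation}

The same constant governs the variance of the martingale.

\begin{lemma}\label{lem:var}
We have $\nu(v)=\sigma^2$.
\end{lemma}

\begin{proof}
Let $\phi_K(t)=t^2$ for $0\le t\le K$, and $\phi_K(t)=2Kt-K^2$ for $t\ge K$. For
a particle of type $y$, consider
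\[
\phi_K(S)-\sum_i\phi_K(h(y_i))\qquad\text{and}\qquad
\phi_K(S)-\phi_K(h(y))-\phi_K'(h(y))(S-h(y)).
\]
Both are integrals of $\phi_K''=2\cdot\1_{[0,K]}$ against nonnegative measures.
So they increase, as $K\to\infty$, to $\sum_{i\ne j}h(y_i)h(y_j)$ and to
$(S-h(y))^2$ respectively. Since $\phi_K(t)\le2Kt$, every term is integrable
under $\int\nu(dy)\dP_y$. By $\nu M=\nu$ and $Mh=h$, both expressions have
integral $\int\nu(dy)(\dE_y\phi_K(S)-\phi_K(h(y)))$. We conclude by monotone
convergence.
\end{proof}

\subsection{Survival up to a given height}

\begin{lemma}\label{lem:rough}
If \ref{I} holds and $x$ satisfies \ref{IV}, then $q_k(x)\le C_x/k$ for all
$k\ge1$, with $C_x<\infty$. In particular, $\cT$ is finite $\dP_x$-a.s.
\end{lemma}

\begin{proof}
For $j<k$, a union bound over generation $j$ gives $q_{2k}(x)\le M^jq_k(x)$.
Averaging over $j$, we get
$kq_{2k}(x)\le Ch(x)+k^{-1}\sum_{j<k}M^j[(kq_k-Ch)^+](x)$. For $C$ large, the
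right-hand side stays bounded as $k\to\infty$.
\end{proof}

On the lattice we obtain a bound that is uniform over large balls. We write
$q_k(z)$ for $q_k(\theta_z\omega)$.

\begin{lemma}\label{lem:unif}
Assume \ref{A3}. There is a deterministic $C_0$ such that, for every
$\alpha\in(0,1)$, $\bP$-a.s., for all large $R$,
\[
q_k(z)\le C_0/k\qquad\text{for all accessible $z$ with $|z|\le R/2$ and all }k\in[R^\alpha,R/2].
\]
\end{lemma}

\begin{proof}
Let $a(z)=\mu_z(0)$, and let $P$ be the transition operator of the walk. For
$s\in[0,1]$ and $j\ge1$ we have $(1-s)^j-1+js\ge(j-1)s^2$. Also
$\sum_{j\ge1}(j-1)\mu_z(j)=a(z)$, because $\mu_z$ has mean one. Hence
$1-\sum_j\mu_z(j)(1-s)^j\le s-a(z)s^2$, which gives
\[
q_{k+1}\le\mathcal Kq_k,\qquad\text{where}\quad\mathcal Kf=\frac{Pf}{1+a\,Pf}.
\]
The operator $\mathcal K$ is monotone and concave on nonnegative functions, and
$\mathcal K0=0$.

Let $m=\lceil R^{\alpha/2}\rceil$. Take a constant $Q\le1/m$, and put
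$f_j=\mathcal K^jQ$. Since $0\le a\le1$, we have
$Q/2\le Q/(1+jQ)\le f_j\le Q$ for $j\le m$. Thus $Pf_j-f_{j+1}\ge aQ^2/8$ for
$j<m$. For accessible $z$ with $|z|\le R$, Assumption \ref{A3} gives
\[
Q-f_m(z)=\sum_{j<m}P^{m-1-j}(Pf_j-f_{j+1})(z)\ge cmQ^2/8 .
\]
If $Q>1/m$, concavity gives
$\mathcal K^mQ(z)\le mQ\,\mathcal K^m(1/m)(z)\le(1-c/8)Q$.

Now let $Q_i$ be the maximum of $q_{im}(z)$ over accessible $z$ with
$|z|\le R-im$. The steps have length at most one, so
\[
Q_0=1,\qquad Q_{i+1}\le Q_i\big(1-\tfrac c8\min(mQ_i,1)\big).
\]
After $i_0=O(\log m)$ steps we have $Q_i\le1/m$, and from then on
$1/Q_{i+1}\ge1/Q_i+cm/8$. Hence $Q_i\le16/(cim)$ for $i\ge2i_0$. For
$k\in[R^\alpha,R/2]$ and $R$ large, we may take $i=\lfloor k/m\rfloor$, and the
lemma follows with $C_0=32/c$.
\end{proof}

\subsection{The lattice model satisfies Conditions \ref{I}--\ref{IV}}

\begin{lemma}\label{lem:lattice}
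Under \ref{A1}--\ref{A3}, the lattice model satisfies \ref{I}--\ref{III} with
$h\equiv1$, and $\bP$-a.e.\ $\omega$ satisfies \ref{IV}. Under $\dP^*_\omega$,
the positions of the spine have the law of $Z$ under $P_0^\omega$.
\end{lemma}

\begin{proof}
Here $M=\Pi$ is the kernel of the environment seen from the walk, so \ref{I} and
\ref{II} follow from \ref{A1}. As $\mu_0$ has mean one, its second factorial
moment is $\Var(\mu_0)$, so \ref{III} is \ref{A2}. Up to generation $Ak$, all
particles lie within distance $Ak$ of $0$. By Lemma~\ref{lem:unif} with $R=2Ak$,
the sum in \ref{IV} vanishes for $C\ge C_0$ and $k$ large. Finally, biasing the
number of children does not affect their steps.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
The full environment, before any conditioning, is the product of an ergodic field
and an i.i.d.\ field, so it is ergodic. Let $\nu$ be $\bP$ biased by the total
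conductance at $0$, which in case (b) is the degree. It is standard that $\nu$ is
reversible and ergodic for the environment chain, see~\cite{Bis,BB}. The quenched
invariance principle is known in case (a), see~\cite{Bis,ADS}, and in case (b),
see~\cite{BB,MP}. This gives \ref{A1}, and \ref{A2} follows by independence.

We also use the known Gaussian upper bound: there are a constant $C$ and random
times $t_z$, depending only on $(\varrho_y)$, such that for accessible $z$
\[
P_z^\omega(Z_k=y)\le Ck^{-d/2}\exp\big(-|y-z|^2/(Ck)\big)\qquad\text{for all }y\text{ and }k\ge t_z .
\]
In case (a) one can take $t_z=1$~\cite{HS}. In case (b) the $t_z$ have uniform
stretched exponential tails~\cite{BH}. In both cases, a.s., $t_z\le R^{\alpha/2}$
for all accessible $|z|\le R$ once $R$ is large. The first inequality in \ref{A3}
follows for every $p$.

For the second, fix $z$ and $k\in[R^\alpha,R]$, and put
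$g(y)=\sum_{j<k}P_z^\omega(Z_j=y)$. Then $\sum_yg(y)=k$ and
$\max_yg(y)\le t_z+C'\sqrt k\le C''\sqrt k$. Given $(\varrho_y)$, the variables
$\mu_y(0)\in[0,1]$ are i.i.d. Their mean $\bar a$ is positive, since
$\mu_0\ne\delta_1$ with positive probability. By Hoeffding's inequality,
$\sum_yg(y)\mu_y(0)<\bar ak/2$ has conditional probability at most
$\exp(-c'\sqrt k)$. A union bound over $z$ and $k$, and the Borel--Cantelli lemma
over integer $R$, complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:luka}}\label{sec:luka}

In this section and the next, we assume \ref{I}--\ref{III}, and $x$ is a typical
point satisfying \ref{IV}. For $A\ge1$, the \emph{box} $\cB=\cB_n(A)$ is the set
of vertices of height at most $A^2\sqrt n$ in the first
$\lfloor A\sqrt n\rfloor$ trees. By \eqref{eq:erg}, for $f\in L^1(\nu)$,
\begin{equation}\label{eq:box}
\frac1n\,\dE_x\sum_{u\in\cB}f(x(u))\longrightarrow A^3h(x)\nu(f).
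\end{equation}
We first prove an ergodic theorem along the exploration up to the stopping time
$\tau=n\wedge\min\{m:u_m\notin\cB\}$.

\begin{lemma}\label{lem:avg}
Let $f\in L^1(\nu)$. For $\nu$-a.e.\ $x$ and every $A\ge1$,
\[
\frac1n\max_{m\le\tau}\Big|\sum_{i<m}\big(f(x_i)-\nu(f)\big)\Big|\longrightarrow0
\qquad\text{in }L^1(\dP_x).
\]
\end{lemma}

\begin{proof}
If $\psi$ is bounded and $\nu^*(\psi)=0$, the bounded function
$\phi=K^{-1}\sum_{j=1}^K\sum_{k<j}\Pi^k\psi$ satisfies
$\phi-\Pi\phi=\psi-K^{-1}\sum_{j=1}^K\Pi^j\psi$, which tends to $\psi$ in
$L^1(\nu^*)$. Such functions $\psi$ are dense among the centred functions of
$L^1(\nu^*)$, one of which is $(f-\nu(f))/h$. So, for each rational
$\varepsilon>0$, we can write
\[
f-\nu(f)=g-Mg+r,\qquad|g|\le Lh,\qquad\nu(|r|)\le\varepsilon,
\]
for some constant $L$. By \eqref{eq:box}, the contribution of $r$ is at most
$A^3h(x)\varepsilon+o(1)$.

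Let $D_i=\sum_{w\text{ child of }u_i}g(x(w))-Mg(x_i)$. These are martingale
differences. By \eqref{eq:tele},
\[
\Big|\sum_{i<m}(g-Mg)(x_i)-\sum_{i<m}D_i\Big|
\le L\big(Y_m+(\iota_m+1)h(x)\big)=L\big(X_m+2(\iota_m+1)h(x)\big).
\]
For $m\le\tau$ we have $\iota_m\le A\sqrt n$. Doob's inequality, \eqref{eq:box}
and Lemma~\ref{lem:var} give $\dE_x\max_{m\le\tau}X_m^2=O(n)$. Hence the maximum
of the right-hand side over $m\le\tau$ has mean $O(\sqrt n)$.

Finally, let $\delta_K(y)=\dE_y[|D_0|\1_{|D_0|>K}]$. Since $\delta_K\le2Lh$,
dominated convergence gives $\nu(\delta_K)\to0$ as $K\to\infty$. Split $D_i$
according to whether $|D_i|\le K$, and centre both parts. Applying Doob's
inequality to the first and the triangle inequality to the second, we obtain
\[
\dE_x\max_{m\le\tau}\Big|\sum_{i<m}D_i\Big|
\le2K\sqrt n+2\,\dE_x\sum_{u\in\cB}\delta_K(x(u)).
\]
Divide by $n$ and let $n\to\infty$, then $K\to\infty$, then $\varepsilon\to0$.
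\end{proof}

The lemma itself shows that the exploration stays in the box.

\begin{proposition}\label{prop:box}
For every $T>0$,
\begin{equation}\label{eq:contain}
\lim_{A\to\infty}\liminf_{n\to\infty}\dP_x\big(u_m\in\cB_n(A)\text{ for all }m\le Tn\big)=1 .
\end{equation}
Moreover, if $f\in L^1(\nu)$, then for $\nu$-a.e.\ $x$ satisfying \ref{IV},
\begin{equation}\label{eq:avg}
\frac1n\max_{m\le Tn}\Big|\sum_{i<m}f(x_i)-m\nu(f)\Big|\longrightarrow0
\qquad\text{in probability.}
\end{equation}
\end{proposition}

\begin{proof}
There are two ways in which $\tau<n$ can occur. The first is that one of the
first $\lfloor A\sqrt n\rfloor$ trees is higher than $A^2\sqrt n$. This has
probability at most $C_x/A$, by Lemma~\ref{lem:rough}. The second is that
$u_\tau$ is the next root, so that $X_\tau=-\lfloor A\sqrt n\rfloor h(x)$. By
Lenglart's inequality, this has probability at most
\[
\frac{2\sigma^2n}{\lfloor A\sqrt n\rfloor^2h(x)^2}
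+\dP_x\Big(\sum_{i<\tau}v(x_i)\ge2\sigma^2n\Big).
\]
The last term tends to $0$, by Lemmas~\ref{lem:avg} and~\ref{lem:var}. Hence
$\limsup_n\dP_x(\tau<n)\to0$ as $A\to\infty$. Replacing $n$ by
$\lceil Tn\rceil+1$ gives \eqref{eq:contain}, and then \eqref{eq:avg} follows from
Lemma~\ref{lem:avg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:luka}]
The martingale $X$ is square integrable, because
$\dE_xv(x_i)\le(i+1)\sum_{k\le i}M^kv(x)<\infty$. By \eqref{eq:avg} with $f=v$,
its bracket at time $\lfloor nt\rfloor$, divided by $n$, converges in probability
to $\sigma^2t$, locally uniformly. Let
$v_K(y)=\dE_y[(S-h(y))^2\1_{|S-h(y)|>K}]$. For $\varepsilon>0$ and $n$ large,
\[
\frac1n\sum_{i<Tn}\dE_x\big[(X_{i+1}-X_i)^2\1_{|X_{i+1}-X_i|>\varepsilon\sqrt n}\,\big|\,\cG_i\big]
\le\frac1n\sum_{i<Tn}v_K(x_i).
\]
The right-hand side converges in probability to $T\nu(v_K)$, which tends to $0$
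as $K\to\infty$. This is the conditional Lindeberg condition. Together with the
convergence of the bracket, it implies the claim by the martingale invariance
principle~\cite[Theorem VIII.3.33]{JS}.
\end{proof}

\section{Proof of Theorem~\ref{th:height}}\label{sec:height}

\subsection{Most vertices have the right height}

Call $u_m$ \emph{$\varepsilon$-bad} if $|Y_m-\sigma^2H_m/2|>\varepsilon\sqrt n$.

\begin{lemma}\label{lem:most}
For all $\varepsilon,T>0$, the number of $\varepsilon$-bad vertices with index at
most $Tn$, divided by $n$, tends to $0$ in probability.
\end{lemma}

\begin{proof}
By \eqref{eq:contain}, it suffices to show that the expected number of bad
vertices in $\cB$ is $o(n)$. For the spine vertex $u_k^*$, the mass of the stack
is $h(x_k^*)+\sum_{j\le k}\zeta_j^+$. By \eqref{eq:lln}, the event
\[
\Omega_n=\Big\{\max_{k\le A^2\sqrt n}\Big|\sum_{j\le k}\zeta_j^+-\frac{\sigma^2k}2\Big|
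\le\frac{\varepsilon\sqrt n}2\Big\}
\]
satisfies $\dP_x^*(\Omega_n)\to1$. Fix an integer $L$, and let
$E_L=\{y:h(y)\notin[1/L,L]\}$. For $n$ large and $k\le A^2\sqrt n$,
\[
\frac{\1_{u_k^*\text{ is bad}}}{h(x_k^*)}
\le L\1_{\Omega_n^c}+\frac{\1_{E_L}(x_k^*)}{h(x_k^*)} .
\]
By \eqref{eq:m21} and \eqref{eq:box}, the expected number of bad vertices in $\cB$
is therefore at most $(A^3h(x)\nu(E_L)+o(1))n$. Let $L\to\infty$.
\end{proof}

\subsection{The height cannot rise quickly}\label{sec:rise}

We will use the following observation twice. Since a subtree occupies an interval
of indices,
\begin{equation}\label{eq:anc}
\text{if $m\le m'$, every ancestor of $u_{m'}$ of height greater than $H_m$ has index in $(m,m']$.}
\end{equation}
Here and below, a vertex counts as one of its own ancestors.

\begin{lemma}\label{lem:rise}
Let $\varepsilon,T>0$ and $k=\lceil\varepsilon\sqrt n\rceil$. Then
\[
\lim_{\delta\to0}\limsup_{n\to\infty}
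\dP_x\big(\exists\,m\le m'\le Tn:\ m'-m\le\delta n,\ H_{m'}-H_m\ge3k\big)=0 .
\]
\end{lemma}

\begin{proof}
Fix $A$. By \eqref{eq:contain}, it suffices to bound the probability of this
event intersected with the event that $u_m\in\cB$ for all $m\le Tn$. We proceed
in three steps.

\textbf{Step 1: choice of a grid.} Let $\eta>0$. For constants $C$ and $K$, put
\[
e_k=\big(kq_k-C(h\wedge K)\big)^+\le(kq_k-Ch)^++Ch\1_{h>K}.
\]
By \ref{IV} and \eqref{eq:erg}, we can choose first $C$ and then $K$ so that
$k^{-1}\sum_{j\le A^2\sqrt n}M^je_k(x)\le\eta$ for all large $n$. Hence there is
$a=a(n)\in\{0,\dots,k-1\}$ such that the grid
$\cL=(a+k\dN)\cap[0,A^2\sqrt n]$ satisfies
\begin{equation}\label{eq:grid}
\sum_{\ell\in\cL}M^\ell e_k(x)\le\eta,\qquad\text{and thus}\qquad
\sum_{\ell\in\cL}M^\ell q_k(x)\le\frac{C_1}k .
\end{equation}
Here $C_1=\eta+Ch(x)(A^2/\varepsilon+1)$, since $\cL$ has at most
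$A^2/\varepsilon+1$ elements.

\textbf{Step 2: a first moment bound.} Call a vertex \emph{tall} if it has a
descendant $k$ generations above it. Let $w\in\cB$ have height $\ell\in\cL$ with
$\ell\ge k$, and let $\hat w$ be its ancestor at height $\ell-k$. Let $\pi(w)$ be
the mass of the descendants of $\hat w$ at height $\ell$ that precede $w$. For
$\kappa>0$, call $w$ \emph{early} if it is tall and $\pi(w)\le\kappa\sqrt n$.

Condition on the generations up to $\ell$. They determine $\pi(w)$, and $w$ is
tall with probability $q_k(x(w))\le(e_k+C(h\wedge K))(x(w))/k$. For a given
$\hat w$, the sum of $h\wedge K$ over its descendants $w$ at height $\ell$ with
$\pi(w)\le\kappa\sqrt n$ is at most $\kappa\sqrt n+K$. This sum is $0$ unless
$\hat w$ is tall. By \eqref{eq:grid}, the expected number of early vertices is
therefore at most
\[
\frac{A\sqrt n}k\Big(\eta+C(\kappa\sqrt n+K)\frac{C_1}k\Big)
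\le\frac A\varepsilon\Big(\eta+\frac{CC_1\kappa}\varepsilon\Big)+o(1).
\]
This is as small as we wish if we choose $\eta$ small, and then $\kappa$ small.

\textbf{Step 3: exhausting mass takes time.} For $\ell\in\cL$, define the
martingale
\[
X^\ell_m=\sum_{i<m}(S_i-h(x_i))\1_{H_i\ge\ell}.
\]
Its jumps are among those of $X$, and the increments of its bracket are at most
those of the bracket of $X$. A sequence of square integrable martingales with
$C$-tight brackets is tight~\cite[Theorem VI.4.13]{JS}, and it is $C$-tight if
its largest jump tends to $0$ in probability. So, by Section~\ref{sec:luka},
$(X^\ell_{\lfloor nt\rfloor}/\sqrt n)_t$ is $C$-tight for any choice of
$\ell=\ell(n)$. As $|\cL|$ is bounded, the probability that some $X^\ell$ varies
by more than $\kappa\sqrt n$ within $\delta n$ steps before time $Tn$ tends to
$0$ as $n\to\infty$ and then $\delta\to0$.

Suppose now that no vertex is early, that $u_{m'}\in\cB$, and that
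$H_{m'}\ge H_m+3k$ with $m\le m'$. There is $\ell\in\cL$ with
$\ell-k\in\cL\cap(H_m,H_m+k]$. Let $w$ be the ancestor of $u_{m'}$ at height
$\ell$. It is tall, so $\pi(w)>\kappa\sqrt n$. By \eqref{eq:anc}, both $\hat w$
and $w$ have index in $(m,m']$. Between these two indices, the vertices of height
at least $\ell$ that are explored form the complete subtrees of the vertices
counted in $\pi(w)$. A complete subtree contributes minus the mass of its root to
$X^\ell$. So $X^\ell$ decreases by $\pi(w)>\kappa\sqrt n$ inside $[m,m']$.
Together with Step~2 and the previous paragraph, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:height}]
By Theorem~\ref{th:luka} and \eqref{eq:min}, the pair
$(X_{\lfloor nt\rfloor},Y_{\lfloor nt\rfloor})/\sqrt n$ converges in law to
$(\sigma B,\sigma^2\mathsf H/2)$. Fix $\varepsilon,T>0$, and let
$k=\lceil\varepsilon\sqrt n\rceil$. By Lemmas~\ref{lem:most} and~\ref{lem:rise},
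the following hold up to time $(T+1)n$, with probability as close to $1$ as we
wish if $\delta$ is small and $n$ is large:
\begin{itemize}
\item fewer than $\delta n/2$ vertices are $\varepsilon$-bad;
\item within $\delta n$ steps, $Y$ varies by at most $\varepsilon\sqrt n$, and $H$
increases by less than $3k$.
\end{itemize}
The vertex $u_0$ is not bad for large $n$. So each $m\le Tn$ lies between two
indices $m^-\le m\le m^+$ of vertices that are not bad, both within $\delta n$ of
$m$. Then $H_{m^+}-3k\le H_m\le H_{m^-}+3k$, and hence
\[
\max_{m\le Tn}\Big|H_m-\frac{2Y_m}{\sigma^2}\Big|\le3k+\frac{4\varepsilon\sqrt n}{\sigma^2}.
\]
As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:final}

In Sections~\ref{sec:tight} and~\ref{sec:ident} we work with the lattice model,
under \ref{A1}--\ref{A3}, in a typical environment $\omega$. By
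Lemma~\ref{lem:lattice}, the results of Sections~\ref{sec:luka}
and~\ref{sec:height} apply, with $h\equiv1$.

\subsection{Tightness of the positions}\label{sec:tight}

We use dyadic chaining along ancestral lines. At each scale, only vertices with
distant descendants need to be counted.

\begin{lemma}\label{lem:chain}
For all $A\ge1$ and $\varepsilon>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\dP_\omega\big(\exists\,u\in\cB,\ j\le|u|:\
|u|-j\le\delta\sqrt n,\ |\Phi(u)-\Phi(u[j])|>\varepsilon n^{1/4}\big)=0 .
\]
\end{lemma}

\begin{proof}
Choose $\gamma>0$ such that $\gamma':=p/2-2-\gamma p>0$. Let $k_0$ and $k_1$ be
the smallest powers of $2$ that are at least $n^{1/8}$ and $\delta\sqrt n$
respectively, where $\delta\le1/2$. For a power of two $k\in[k_0,k_1]$, set
$\lambda_k=n^{1/4}(k/\sqrt n)^\gamma$. Call $w\in\cB$ \emph{$k$-wild} if $|w|$ is
a positive multiple of $k$, if $w$ has a descendant $k$ generations above it, and
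if $|\Phi(w)-\Phi(w[|w|-k])|>\lambda_k$.

Apply \ref{A3} and Lemma~\ref{lem:unif} with $R=2A^2\sqrt n$ and $\alpha=1/8$. By
\eqref{eq:m21} and Markov's inequality, the expected number of $k$-wild vertices
is at most
\[
A\sqrt n\cdot\frac{A^2\sqrt n}k\cdot\frac{C_0}k\cdot\frac{k^{p/2}}{c\lambda_k^p}
=\frac{C_0A^3}c\Big(\frac k{\sqrt n}\Big)^{\gamma'}.
\]
The sum over $k$ is $O(\delta^{\gamma'})$.

Suppose that there are no wild vertices. For $u\in\cB$, let
$t_k(u)=k(\lfloor|u|/k\rfloor-1)^+$. Then $|u|-t_k(u)<2k$, and either
$t_k(u)=0$ or $t_k(u)\le|u|-k$. The interval $[t_{2k}(u),t_k(u)]$ consists of at
most two intervals of the form $[(i-1)k,ik]$, and for each of them $u[ik]$ has a
descendant $k$ generations above it. Therefore
\[
|\Phi(u)-\Phi(u[t_{k_1}(u)])|\le2k_0+2\sum_{k_0\le k<k_1}\lambda_k .
\]
The same bound holds for $u'=u[j]$. If $|u|-j\le k_1$, then $t_{k_1}(u)$ and
$t_{k_1}(u')$ are equal or differ by $k_1$. In the second case the corresponding
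ancestors are at distance at most $\lambda_{k_1}$. Altogether
$|\Phi(u)-\Phi(u')|\le4k_0+4\sum_k\lambda_k$, which is at most
$(O(\delta^\gamma)+o(1))n^{1/4}$.
\end{proof}

For $m\le m'$, the ancestral paths of $u_m$ and $u_{m'}$ coincide up to height
$(\min_{[m,m']}H-1)^+$. Lemma~\ref{lem:chain}, \eqref{eq:contain},
Theorem~\ref{th:height} and the Arzel\`a--Ascoli theorem thus show that $(W^n)$
is tight, with continuous limits. In any joint limit $(\sigma B,\mathsf H,W)$,
the path $W_t$ starts at $0$, is constant after $\mathsf H_t$, and agrees with
$W_s$ up to $\min_{[s,t]}\mathsf H$ for $s<t$.

\subsection{Proof of Theorem~\ref{th:snake}}\label{sec:ident}

Fix a rational $\lambda>0$ and an integer $A\ge1$. Fix also a function $F$ from a
countable family of Lipschitz functions on paths, bounded by $1$, that determines
laws. Let $\bar F(r)$ be the expectation of $F(\beta_{\cdot\wedge r})$. For a
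vertex $u$ and $j\le|u|$, let $\Xi(u,j)$ be the value of $F$ at the path
\[
r\longmapsto n^{-1/4}\big(\Phi(u[(j+r\sqrt n)\wedge|u|])-\Phi(u[j])\big),
\]
interpolated linearly, minus $\bar F((|u|-j)/\sqrt n)$. Write
$\operatorname{ind}(u)$ for the index of $u$. For a single tree in the
environment $y$, define
\[
\Delta_n(y)=\frac1{\sqrt n}\sum_{j\le A^2\sqrt n}
\Big|\dE_y\sum_{|u|=j}e^{-\lambda\operatorname{ind}(u)/n}\,\Xi(u,0)\Big|\ \le\ 4A^2 .
\]
The next lemma expresses that displacement and depth-first order decouple.

\begin{lemma}\label{lem:decouple}
For $\nu$-a.e.\ $y$, we have $\Delta_n(y)\to0$.
\end{lemma}

\begin{proof}
Let $L_n(y)=1-\dE_ye^{-\lambda|\cT|/n}$ and $c_\lambda=\sqrt{2\lambda}/\sigma$. By
Theorem~\ref{th:luka} and \eqref{eq:min}, $T_{\lfloor\sqrt n\rfloor}/n$ converges
in law to the hitting time of $-1$ by $\sigma B$. Hence
$(1-L_n(y))^{\lfloor\sqrt n\rfloor}\to e^{-c_\lambda}$, that is,
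\begin{equation}\label{eq:Ln}
\sqrt n\,L_n(y)\longrightarrow c_\lambda\qquad\text{for $\nu$-a.e.\ }y .
\end{equation}
The first $k$ generations have $k$ vertices on average, so
$L_n\le q_k+\lambda k/n$. Take $k=\lceil\sqrt n\rceil$ and use
Lemma~\ref{lem:unif}. We get a deterministic $C_2\ge c_\lambda$ such that, for
a.e.\ $y$ and all large $n$, every accessible $z$ with $|z|\le A^2\sqrt n$
satisfies $\sqrt n\,L_n(\theta_zy)\le C_2$.

Let $\mathcal O_j$ be the set of older siblings of $u_1^*,\dots,u_j^*$. The index
of $u_j^*$ is $j$ plus the total size of the subtrees rooted in $\mathcal O_j$.
Given the spine and its families, the conditional expectation of
$e^{-\lambda\operatorname{ind}(u_j^*)/n}$ is therefore
\[
\Theta_j=e^{-\lambda j/n}\prod_{w\in\mathcal O_j}\big(1-L_n(x(w))\big).
\]
Put $\chi_N=C_2\wedge\sup_{n\ge N}|\sqrt nL_n-c_\lambda|$. Under the stationary
spine measure, the sum of $\chi_N$ over the older siblings of $u_1^*$ is at most
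$C_2\zeta_1^-$, which is integrable. This sum tends to $0$ a.s.\ as $N\to\infty$,
by \eqref{eq:Ln} and because $\nu M=\nu$. Its mean therefore tends to $0$. Apply
Birkhoff's theorem to it for each $N$, and use \eqref{eq:lln}. For a.e.\ $y$, we
obtain $\dP_y^*$-a.s.
\[
\max_{j\le A^2\sqrt n}\Big|\sum_{w\in\mathcal O_j}L_n(x(w))-\frac{c_\lambda\sigma^2j}{2\sqrt n}\Big|\longrightarrow0 .
\]
Each term of the sum is at most $C_2/\sqrt n$, so
$\max_j|\Theta_j-e^{-c_\lambda\sigma^2j/(2\sqrt n)}|\to0$ a.s., and hence in
mean. By \eqref{eq:m21},
\[
\Delta_n(y)=\frac1{\sqrt n}\sum_{j\le A^2\sqrt n}\big|\dE_y^*[\Theta_j\,\Xi(u_j^*,0)]\big|
\le\frac1{\sqrt n}\sum_{j\le A^2\sqrt n}\big|\dE_y^*\,\Xi(u_j^*,0)\big|+o(1).
\]
The spine moves like $Z$. By the invariance principle in \ref{A1}, the terms of
the last sum tend to $0$, uniformly in $j$ since $F$ is bounded and Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:snake}]
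Let $(\sigma B,\mathsf H,W)$ be a subsequential limit, and let $(\mathcal F_s)$
be its natural filtration. Fix $s\ge0$, and put $b_t=\min_{[s,t]}\mathsf H$ for
$t>s$. We prove two statements.
\begin{enumerate}[label=(\roman*)]
\item The increments of $B$ after time $s$ are independent of $\mathcal F_s$.
\item Given $\mathcal F_s$, $b_t$ and $\mathsf H_t$, the path
$W_t(b_t+\cdot)-W_t(b_t)$ has the law of $\beta$ stopped at $\mathsf H_t-b_t$.
\end{enumerate}
The first gives the law of $(b_t,\mathsf H_t)$ given $\mathcal F_s$, and the
second then gives that of $W_t$. So together they determine the
finite-dimensional marginals of $(B,\mathsf H,W)$, which are those of the
Brownian snake.

Let $m_0=\lfloor ns\rfloor$. Let $U_n$ be a fixed continuous function, with
values in $[0,1]$, of the three rescaled processes on $[0,s]$, and let $U$ be its
value for the limit. The variable $U_n$ is $\cG_{m_0}$-measurable. If $\dE U>0$,
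bias $\dP_\omega$ by $U_n$. The increments of $X$ after $m_0$ are still
martingale differences, and the two conditions checked in the proof of
Theorem~\ref{th:luka} still hold in probability. So these increments converge to
those of $\sigma B$ under the biased measure as well. This proves (i).

For (ii), let $G:\dR^2\to[-1,1]$ be continuous, and set
\[
J=\int_s^\infty e^{-\lambda(t-s)}\,
\dE\Big[U\,G(b_t,\mathsf H_t)\Big(F\big(W_t(b_t+\cdot)-W_t(b_t)\big)-\bar F(\mathsf H_t-b_t)\Big)\Big]dt .
\]
The expectation is continuous in $t$. By uniqueness of Laplace transforms, it
suffices to show that $J=0$ for all our choices of $\lambda$, $U$, $G$ and $F$.
With $\underline H_m=\min_{[m_0,m]}H$, the quantity $J$ is the limit along the
subsequence of
\[
J_n=\frac1n\sum_{m>m_0}e^{-\lambda(m-m_0)/n}\,
\dE_\omega\Big[U_n\,G\Big(\frac{\underline H_m}{\sqrt n},\frac{H_m}{\sqrt n}\Big)\,\Xi(u_m,\underline H_m)\Big].
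\]

\textbf{Step 1: choice of a grid.} Fix $\eta>0$ and let
$k=\lceil\eta\sqrt n\rceil$. Apply \eqref{eq:erg} to the bounded function
$\sup_{n\ge N}\Delta_n$, let $N\to\infty$, and use Lemma~\ref{lem:decouple}. This
gives $k^{-1}\sum_{j\le A^2\sqrt n}M^j\Delta_n(\omega)\to0$. We can therefore
choose $a=a(n)\in\{0,\dots,k-1\}$ so that the grid $\cL=a+k\dN$ satisfies
\begin{equation}\label{eq:grid2}
\sum_{\ell\in\cL,\ \ell\le A^2\sqrt n}M^\ell\Delta_n(\omega)\longrightarrow0 .
\end{equation}

\textbf{Step 2: restarting the path on the grid.} Call $u_i$ \emph{selected} if
$i>m_0$, $H_i\in\cL$ and $\underline H_i<H_i\le\underline H_i+k$. This event
belongs to $\cG_i$. If $u_m$ descends from a selected $u_i$, then
$\underline H_m=\underline H_i$. Hence $u_m$ has at most one selected ancestor.
By \eqref{eq:anc}, it has one whenever $H_m\ge\underline H_m+k$, namely its
ancestor at the first height of $\cL$ above $\underline H_m$.

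We modify $J_n$ in two ways. First, we replace $\Xi(u_m,\underline H_m)$ by
$\Xi(u_m,H_i)$ if $u_m$ has a selected ancestor $u_i$, and by $\Xi(u_m,H_m)=0$
otherwise. The starting height moves by at most $k$. By Lemma~\ref{lem:chain},
\eqref{eq:contain} and the uniform continuity of $\bar F$, the resulting error
tends to $0$ as $n\to\infty$ and then $\eta\to0$. Second, we keep only the terms
with $u_i\in\cB$ and $H_m-H_i\le A^2\sqrt n$. By \eqref{eq:contain} and the
exponential weights, this error tends to $0$ as $n\to\infty$ and then
$A\to\infty$. Both estimates are uniform in $a$. Let $J_n'$ be the modified sum.

\textbf{Step 3: conclusion.} Group the terms of $J_n'$ according to the selected
ancestor $u_i$, and condition on $\cG_i$. The subtree of $u_i$ then has law
$\dP_{x_i}$, and $m-i$ is the index of $u_m$ in this subtree. The variables
$U_n$, $\underline H_i$ and $e^{-\lambda(i-m_0)/n}$ are $\cG_i$-measurable, and
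the factor $G$ depends on $u_m$ only through $H_m-H_i$. Hence
\[
|J_n'|\le\frac1n\,\dE_\omega\sum_{w\in\cB,\ |w|\in\cL}\sqrt n\,\Delta_n(x(w))
\le A\sum_{\ell\in\cL,\ \ell\le A^2\sqrt n}M^\ell\Delta_n(\omega).
\]
This tends to $0$ by \eqref{eq:grid2}. Letting $\eta\to0$ and $A\to\infty$, we
find $J=0$.
\end{proof}

\subsection{From the forest to one large tree}

The remaining arguments are classical, see~\cite[Section 2.5]{DLG}. We give them
for a general branching chain, and carry the positions along in the lattice case.
Let $\mathsf N$ be the It\^o measure of the excursions of $\mathsf H$, or of
$(\mathsf H,W)$, indexed by the local time $-\inf\sigma B$. Under $\mathsf N$,
duration at least $1$ has measure $\sqrt{2/(\pi\sigma^2)}$, and height at least
$1$ has measure $2/\sigma^2$.

\begin{proof}[Proof of Theorem~\ref{th:main} and of Corollaries~\ref{cor:main} and~\ref{cor:general}]
\textbf{The conditioned tree.} By Skorokhod's representation theorem, we may
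assume that the convergence in Theorem~\ref{th:height}, or in
Theorem~\ref{th:snake}, is almost sure. Almost surely, the maximal intervals on
which the running infimum of $B$ is constant are the excursion intervals of
$\mathsf H$, and none of them has length exactly $1$. Let $(t_1,t_2)$ be one of
them. The infimum decreases in every neighbourhood of $t_1$ and of $t_2$, while
$I$ varies by at most $h(x)$ during one tree. So, for large $n$, each such
neighbourhood contains a point $T_j/n$. Since $X_{T_j}=I_{T_j}$, no given compact
subinterval of $(t_1,t_2)$ contains such a point. Thus $(t_1,t_2)$ is the limit of
the rescaled index interval of one tree. Conversely, the infimum is constant on
any limit of such intervals.

It follows that the first tree with at least $n$ vertices converges to the first
excursion of duration at least $1$. This tree has law
$\dP_x(\,\cdot\mid|\cT|\ge n)$. By Brownian scaling, the excursion rescaled by its
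duration is $(2/\sigma)\mathbf e$, and the tip of its snake is
$(2/\sigma)^{1/2}\mathbf r$. This proves the convergence of processes in
Theorem~\ref{th:main}. For $i\le j$ in the same tree, the distance between $u_i$
and $u_j$ differs from $H_i+H_j-2\min_{[i,j]}H$ by at most $2$, and the uniform
measure is the image of Lebesgue measure under $t\mapsto u_{\lfloor Nt\rfloor}$.
The Gromov--Hausdorff--Prokhorov convergence follows, in the lattice case and in
general.

\textbf{Tails.} The number of trees before the first large one is geometric, with
parameter $\dP_x(|\cT|\ge n)$. By \eqref{eq:min}, this number multiplied by
$h(x)/\sqrt n$ converges to an exponential variable of rate
$\sqrt{2/(\pi\sigma^2)}$. This gives the tail of $|\cT|$.

Now take $n=k^2$ and consider the first $k$ trees. Their total size $T_k/n$
converges jointly to the hitting time $\mathsf T$ of $-h(x)$ by $\sigma B$. Hence
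\[
(1-q_k(x))^k\longrightarrow\dP\Big(\max_{[0,\mathsf T]}\mathsf H<1\Big)=e^{-2h(x)/\sigma^2},
\]
which gives the tail of the height. In the lattice case, the maximum of
$|\Phi|/\sqrt k$ over these trees converges to
$\max_{t\le\mathsf T}|W_t(\mathsf H_t)|$. By scaling, the distribution function
of this limit is $r\mapsto\exp(-c_*r^{-2})$, where
$c_*=\mathsf N(\max_t|W_t(\mathsf H_t)|\ge1)$. The limit is finite and nonzero,
so $c_*\in(0,\infty)$. Taking $k=\lceil R^2\rceil$ gives the tail of the maximal
displacement.

\textbf{The Yaglom law.} Let $V_j$ be the mass of generation $j$ in the first $k$
trees. This is a martingale, and by \eqref{eq:erg} and Doob's inequality,
\[
\dE_x\max_{i\le\delta k}(V_{k+i}-V_k)^2\le4k\sum_{k\le j<k+\delta k}M^jv(x)
=\big(4\delta\sigma^2h(x)+o(1)\big)k^2 .
\]
By \eqref{eq:avg} with $f=h$, the measures $n^{-1}\sum_mh(x_m)\delta_{m/n}$
converge to Lebesgue measure. With Theorem~\ref{th:height}, this gives
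\[
\frac1{\delta k^2}\sum_{k\le j<k+\delta k}V_j\overset{(d)}{\longrightarrow}
\frac1\delta\int_0^{\mathsf T}\1_{\mathsf H_t\in[1,1+\delta]}\,dt .
\]
Letting $\delta\to0$, we see that $V_k/k$ converges in law to the occupation
density of $\mathsf H$ at level $1$ before $\mathsf T$. By the Ray--Knight
theorem~\cite[Theorem 1.4.1]{DLG}, this density has Laplace transform
$\exp(-h(x)\lambda/(1+\lambda\sigma^2/2))$. On the other hand,
\[
\dE_xe^{-\lambda V_k/k}=\big(1-q_k(x)(1-\varphi_k(\lambda))\big)^k,
\]
where $\varphi_k$ is the Laplace transform of the mass of generation $k$ of one
tree, divided by $k$, given survival. Since $kq_k(x)\to2h(x)/\sigma^2$, we get
$\varphi_k(\lambda)\to1/(1+\lambda\sigma^2/2)$, as required.
\end{proof}

\end{document}
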